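\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
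\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title[Non-specialization of equivalences of Kuznetsov components]{Non-specialization of equivalences between Kuznetsov components via surgery on categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer and Perry asked when equivalences between Kuznetsov components specialize. We show that they need not, even for connected Kuznetsov components of smooth Fano varieties which contain no exceptional objects. We also show that the constant family with fiber the Kuznetsov component of a quartic double solid or a Gushel--Mukai threefold has infinitely many inequivalent smooth proper limits. Both proofs rest on a surgery operation which trades one exceptional object for another, and whose effect on the orthogonal category and its Hochschild cohomology can be computed explicitly.
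\end{abstract}

\maketitle

\section{Introduction}

All varieties and categories in this paper are complex. An exceptional collection $E_1,\dots,E_n$ on a smooth Fano variety $X$ gives a semiorthogonal decomposition
\[
\Db(X)=\langle \Ku(X),E_1,\dots,E_n\rangle ,
\]
and we call $\Ku(X)$ the \emph{Kuznetsov component} defined by the collection. One usually takes the collection as long as possible, so that $\Ku(X)$ retains only the essential part of $\Db(X)$. For example:
\begin{itemize}
\item On a quartic double solid, or any Fano threefold of Picard number $1$ and index $2$, one takes $\cO,\cO(1)$.
\item On a Gushel--Mukai threefold, or any Fano threefold of Picard number $1$, index $1$, and even genus $g\geq 6$, one takes $\mathcal U,\cO$, where $\mathcal U$ is the rank $2$ Mukai bundle.
\end{itemize}
Kuznetsov's conjecture \cite{K-Fano} predicted equivalences between these two series of categories. Its last open case was settled by Bayer and Perry \cite{BP}, and independently by Zhang \cite{Zhang}.

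\subsection{The specialization question}
The conjecture led Bayer and Perry to study the locus where two families of categories agree. Let $\cK^1$ and $\cK^2$ be smooth proper categories over bases $S_1$ and $S_2$. Assume they are \emph{connected}: the Hochschild cohomology of every fiber vanishes in negative degrees and is $\bC$ in degree $0$. By work of Anel and To\"en \cite{AT}, the set
\begin{equation}\label{eq-locus}
\{(s_1,s_2)\mid \cK^1_{s_1}\simeq \cK^2_{s_2}\}\subset S_1\times S_2
\end{equation}
is then a countable union of locally closed subsets \cite[Theorem 1.17]{BP}.

\begin{question}[{\cite[Question 1.18]{BP}}]\label{question}
For which families of Kuznetsov components is the locus \eqref{eq-locus} stable under specialization?
\end{question}

The evidence in \cite[\S1.3]{BP} is all positive. Equivalences specialize for the pairs of families in Kuznetsov's conjecture, and so do equivalences between Kuznetsov components of cubic fourfolds and derived categories of K3 surfaces.

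\subsection{Main results}
One might hope that specialization holds as soon as all exceptional objects have been removed. Our first result shows that it does not.

\begin{theorem}\label{theorem-1}
There exist a smooth pointed curve $(B,o)$, smooth projective families $\cX^1\to B$ and $\cX^2\to B$ of Fano sevenfolds, and relative exceptional collections on them, whose Kuznetsov components $\cK^1$ and $\cK^2$ have the following properties.
\begin{enumerate}
\item Both are smooth, proper, and connected over $B$, and none of their fibers contains an exceptional object.
\item $\cK^1_b\simeq\cK^2_b$ for every $b\neq o$.
\item $\cK^1_o$ and $\cK^2_o$ are not equivalent.
\end{enumerate}
\end{theorem}

Each of these sevenfolds has a second exceptional collection, whose Kuznetsov component is the derived category of a fixed elliptic curve. So the answer to Question~\ref{question} depends on the collection, and not only on the family of varieties.

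\begin{remark}
The absence of exceptional objects is the main point of the theorem. Without it, an example can be read off from the literature. By \cite{PP}, the orthogonal Grassmannian $\mathrm{OGr}(2,7)$ specializes to a smooth horospherical Fano sevenfold of index $4$, and $h^0(T)$ jumps from $21$ to $22$. Kuznetsov's height estimate \cite{K-heights}, in the form of \cite[Proposition 2.10]{BP}, identifies $\mathrm H^0(T)$ with $\HH^1$ of the orthogonal to $\cO,\dots,\cO(3)$. Thus this orthogonal jumps as well.
\end{remark}

Our second result concerns the categories in Kuznetsov's conjecture. It shows that their good behavior depends on staying within families of threefolds.

\begin{theorem}\label{theorem-2}
Let $V$ be a Fano threefold of Picard number $1$, either of index $2$, or of index $1$ and even genus $g\geq 6$. There are smooth proper $\bA^1$-linear categories $\cK^{(n)}$, $n\geq1$, such that:
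\begin{enumerate}
\item $\cK^{(n)}_t\simeq\Ku(V)$ for every $t\neq0$.
\item $\dim\HH^0(\cK^{(n)}_0)$ tends to infinity with $n$.
\end{enumerate}
In particular, the fibers $\cK^{(n)}_0$ fall into infinitely many equivalence classes.
\end{theorem}

The proofs share one construction, which we now sketch.

\subsubsection*{Surgery}
Suppose $\cC=\langle\cA,e\rangle$ with $e$ exceptional. The gluing of $e$ to $\cA$ is recorded by the projection $G\in\cA$ of $e$. If $G=F\oplus K$ and $\Hom^\bullet(F,K)=0$, then $\cone(F\to e)$ is again exceptional. We show that its orthogonal is the category $\cA[M]$ of pairs $(a,\,a\to M(a))$, where
\[
M(a)=\Hom^\bullet(a,K)^\vee\otimes F .
\]
The same works for several orthogonal exceptional objects at once, and the functors $M$ add up (Proposition~\ref{prop-surgery}). The result depends only on this sum, so different surgeries can produce the same category.

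\subsubsection*{Outline of the proof of Theorem~\ref{theorem-1}}
We take $\cA=\Db(Z)$ for an elliptic curve $Z$. We construct Fano sevenfolds in which two exceptional objects are glued to $\cA$ along structure sheaves of divisors of degree $4$. After surgery, the kernel of $M$ is a sheaf of length $6$ on $Z\times Z$. In both of our families this sheaf is generically the same sum of six skyscrapers, and two of the six points collide at $o$. In one family they merge into a nonreduced subscheme, and in the other they remain a direct sum. Hochschild cohomology tells the two limits apart.

\subsubsection*{Outline of the proof of Theorem~\ref{theorem-2}}
Vector bundles on two disjoint curves in $V$ give nonzero objects $F,K\in\Ku(V)$ with $\Hom^\bullet(F,K)=0$. We perform surgery on the constant family, with $K^{\oplus n}$ placed in the fiber over $0$.

\subsection{Further questions}
Our theorems are counterexamples, and they fall short of a full answer to Question~\ref{question}. They rule out a general specialization theorem, but give no criterion for specialization. They also say nothing about the birational conjectures in \cite[\S1.3]{BP}.

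The sevenfolds in Theorem~\ref{theorem-1} have Picard number $4$, and the limits in Theorem~\ref{theorem-2} are not connected for large $n$. We do not know whether these features can be avoided.

\begin{question}
Is there an example as in Theorem~\ref{theorem-1} with Fano threefolds, or with Fano varieties of Picard number $1$?
\end{question}

\begin{question}
Let $Y$ be a quartic double solid. Is every \emph{connected} smooth proper limit of the constant family $\Ku(Y)$ equivalent to $\Ku(Y)$?
\end{question}

\subsection{Related work}
Exceptional objects of the kind produced by our surgery go back to an example of Bondal, which Kuznetsov \cite{K-JH} realized geometrically by blowing up two curves meeting in two points. They are also close to the Brill--Noether exceptional objects of Alexeev and Kuznetsov; see \cite[\S6]{KLP} for an account. The categories $\cA[M]$ are a form of trivial extension, related to Orlov's twisted tensor products \cite{O-twisted}. Our sevenfolds are blowups of the Fano hosts of Kiem, Kim, Lee, and Lee \cite{KKLL}. Smooth proper limits of nonconstant families of Kuznetsov components are constructed in \cite{BP} and \cite{KS}. What we add is the use of these operations to produce different limits of the same categories, inside families of smooth Fano varieties.

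\subsection{Organization of the paper}
In \S\ref{section-families} we collect the facts we need about families of categories. In \S\ref{section-surgery} we develop surgery, and in \S\ref{section-sevenfolds} we construct the sevenfolds. Theorems~\ref{theorem-1} and~\ref{theorem-2} are proved in \S\ref{section-proof-1} and \S\ref{section-proof-2}.

\subsection{Conventions}
Categories and functors are enhanced and linear over the relevant base, in the sense of \cite{Perry}. Functors between derived categories of smooth projective varieties are thus given by kernels. All functors are derived, and points are closed points. We write $\Hom^\bullet$ for the complex of morphisms, $\Ext^i$ for its cohomology, and $\HH^\bullet(\cA)=\Hom^\bullet(\id_\cA,\id_\cA)$. In a decomposition $\langle\cA,\cE\rangle$ there are no morphisms from $\cE$ to $\cA$. Projective bundles parameterize rank one quotients.

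\section{Families of Kuznetsov components}\label{section-families}

In this section $B$ is a smooth variety and $\cC$ is a smooth proper $B$-linear category. We explain why the properties of interest can be checked on fibers.

Suppose $E_1,\dots,E_n\in\cC$ restrict to an exceptional collection in every fiber. Then they form a relative exceptional collection, and there is a $B$-linear decomposition
\[
\cC=\langle\cK,\,E_1\otimes\Db(B),\dots,E_n\otimes\Db(B)\rangle .
\]
The category $\cK$ is smooth and proper over $B$, and $\cK_b$ is the right orthogonal to the restricted collection in $\cC_b$. Mutations of relative exceptional collections commute with restriction to fibers. For these facts see \cite[\S3.3]{BLMNPS} and \cite[\S\S3--4]{Perry}.

Write $\mathcal{HH}^\bullet(\cC/B)$ for the sheaf version of Hochschild cohomology. It is a perfect complex whose formation commutes with base change \cite[Remark 2.5 and Lemma 2.6]{BP}. By \cite[Definition 2.7]{BP}, $\cC$ is connected if for all $T\to B$ the sheaves $\mathcal{HH}^i(\cC_T/T)$ vanish for $i<0$ and $\cO_T\to\mathcal{HH}^0(\cC_T/T)$ is an isomorphism.

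\begin{lemma}\label{lemma-connected}
If $\HH^{i}(\cC_b)=0$ for $i<0$ and $\HH^0(\cC_b)=\bC$ for every $b\in B$, then $\cC$ is connected.
\end{lemma}

\begin{proof}
Let $Q$ be the cone of $\cO_B\to\mathcal{HH}^\bullet(\cC/B)$. It is perfect and its fibers have cohomology in degrees $\geq1$. So locally it is a complex of vector bundles in degrees $\geq1$. The same is true of every pullback of $Q$, which gives the claim.
\end{proof}

\section{Surgery on categories}\label{section-surgery}

In \S\ref{subsection-pairs} we define the categories $\cA[M]$ and compute their Hochschild cohomology. In \S\ref{subsection-surgery} we show how they arise as orthogonals to exceptional objects, and in \S\ref{subsection-elliptic} we treat the example needed for Theorem~\ref{theorem-1}.

\subsection{Categories of pairs}\label{subsection-pairs}

\begin{definition}
Let $M$ be an endofunctor of a category $\cA$. We denote by $\cA[M]$ the category of pairs $(a,\varphi)$ with $a\in\cA$ and $\varphi\colon a\to M(a)$. Formally, it is the fiber product of $(\id,M)\colon\cA\to\cA\times\cA$ and the source and target functor $\Fun(\Delta^1,\cA)\to\cA\times\cA$.
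\end{definition}

Up to equivalence, $\cA[M]$ depends only on the isomorphism class of $M$, and $\cA[0]\simeq\cA$. Its morphism complexes are
\begin{equation}\label{eq-hom}
\Hom^\bullet\big((a,\varphi),(a',\varphi')\big)=\fib\big(\Hom^\bullet(a,a')\to\Hom^\bullet(a,M(a'))\big),
\end{equation}
where the map is $f\mapsto\varphi' f-M(f)\varphi$.

\begin{proposition}\label{prop-HH}
If $M\circ M=0$, there is an exact triangle
\[
\HH^\bullet(\cA[M])\to\HH^\bullet(\cA)\oplus\Hom^\bullet(M,\id)\to\Hom^\bullet(\id,M)\oplus\Hom^\bullet(M,M),
\]
where the morphisms are taken in $\Fun(\cA,\cA)$.
\end{proposition}

\begin{proof}
Let $U\colon\cA[M]\to\cA$ be the forgetful functor. By the fiber product description, a functor $\cA[M]\to\cA[M]$ is a functor $P\colon\cA[M]\to\cA$ together with a morphism $P\to MP$. The identity corresponds to $P=U$. Formula \eqref{eq-hom}, applied to $\Fun(\cA[M],\cA)$ and the endofunctor $M\circ-$, gives
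\begin{equation}\label{eq-HH-fib}
\HH^\bullet(\cA[M])=\fib\big(\Hom^\bullet(U,U)\to\Hom^\bullet(U,MU)\big).
\end{equation}

For $b\in\cA$ we have $M(b\oplus M(b))=M(b)$. Let $R(b)$ be the pair consisting of $b\oplus M(b)$ and the second projection. By \eqref{eq-hom}, $\Hom^\bullet((a,\varphi),R(b))$ is the fiber of
\[
\Hom^\bullet(a,b)\oplus\Hom^\bullet(a,M(b))\to\Hom^\bullet(a,M(b)),\qquad (f,g)\mapsto g-M(f)\varphi .
\]
This fiber projects isomorphically to $\Hom^\bullet(a,b)$. Hence $R$ is right adjoint to $U$, and $UR=\id\oplus M$.

It follows that $-\circ R$ is left adjoint to $-\circ U$. So for every endofunctor $N$ of $\cA$,
\[
\Hom^\bullet(U,NU)\simeq\Hom^\bullet(UR,N)=\Hom^\bullet(\id,N)\oplus\Hom^\bullet(M,N).
\]
Now substitute $N=\id$ and $N=M$ in \eqref{eq-HH-fib}.
\end{proof}

\subsection{Trading exceptional objects}\label{subsection-surgery}
Let $\cC=\langle\cA,e_1,\dots,e_s\rangle$ be a smooth proper category, where the $e_i$ are exceptional and $\Hom^\bullet(e_i,e_j)=0$ for all $i\neq j$. Let $\gamma\colon\cC\to\cA$ be the right adjoint of the inclusion. We call $\gamma(e_i)$ the \emph{gluing object} of $e_i$. It comes with a counit map $\gamma(e_i)\to e_i$.

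\begin{proposition}\label{prop-surgery}
Suppose $\gamma(e_i)=F_i\oplus K_i$, where $\Hom^\bullet(F_i,K_j)=0$ for all $i,j$. Set
\[
e_i'=\cone(F_i\to e_i),\qquad M(a)=\bigoplus_{i=1}^s\Hom^\bullet(a,K_i)^\vee\otimes F_i .
\]
Then $M\circ M=0$, the objects $e'_i$ are exceptional and mutually orthogonal, and
\[
\langle e_1',\dots,e_s'\rangle^\perp\simeq\cA[M].
\]
\end{proposition}

\begin{proof}
Let $\cE=\langle e_1,\dots,e_s\rangle$, a product of $s$ copies of the derived category of a point. Define functors $F,K\colon\cE\to\cA$ by $F(e_i)=F_i$ and $K(e_i)=K_i$, so that $\gamma|_\cE=F\oplus K$. The left adjoint of $K$ is
\[
K^L(a)=\bigoplus_i\Hom^\bullet(a,K_i)^\vee\otimes e_i .
\]
Thus $M=FK^L$. The hypothesis says that $K^LF=0$, so $M\circ M=0$.

Every object of $\cC$ is canonically the cone of a map $a\to x$ with $a\in\cA$ and $x\in\cE$, and such a map is the same as a map $a\to\gamma(x)$. This identifies $\cC$ with the category of quadruples
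\[
c=\big(a,\ x,\ \varphi\colon a\to F(x),\ \psi\colon a\to K(x)\big);
\]
see \cite[\S4]{KL} for this description of a glued category. Its morphism complexes are
\[
\Hom^\bullet(c,c')=\Hom^\bullet(a,a')\times_{\Hom^\bullet(a,F(x')\oplus K(x'))}\Hom^\bullet(x,x').
\]

Define $\sigma\colon\cE\to\cC$ by $\sigma(y)=(F(y),y,\id,0)$, so that $\sigma(e_i)=e_i'$. For $c'=\sigma(y)$, the first factor of the fiber product maps isomorphically onto the summand $\Hom^\bullet(a,F(y))$. Therefore
\begin{equation}\label{eq-sigma}
\Hom^\bullet(c,\sigma(y))=\fib\big(\Hom^\bullet(x,y)\to\Hom^\bullet(a,K(y))\big),
\end{equation}
where the map is $f\mapsto K(f)\psi$.

For $c=\sigma(x)$ the last term of \eqref{eq-sigma} vanishes by hypothesis. So $\sigma$ is fully faithful, and the $e_i'$ are exceptional and mutually orthogonal.

For general $c$, formula \eqref{eq-sigma} shows that $c$ lies in the left orthogonal to $\sigma(\cE)$ exactly when the map $K^L(a)\to x$ adjoint to $\psi$ is an isomorphism. On this subcategory the pair $(x,\psi)$ is determined by $a$, and what remains is the map $\varphi\colon a\to FK^L(a)$. Hence the left orthogonal is $\cA[M]$. As $\sigma(\cE)$ is admissible, its left and right orthogonals are equivalent.
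\end{proof}

\subsection{Surgery on an elliptic curve}\label{subsection-elliptic}
Let $Z$ be an elliptic curve, let $q\in Z$, and let $T$ be a sheaf of finite length on $Z$ whose support does not contain $q$. Consider
\[
M_{T,q}(a)=\RG(Z,a\otimes T)\otimes\cO_q ,\qquad \cA(T,q)=\Db(Z)[M_{T,q}].
\]

\begin{corollary}\label{cor-elliptic}
Set $h=\dim\Ext^0_Z(T,T)$. Then:
\begin{enumerate}
\item $\HH^i(\cA(T,q))=0$ for $i<0$, and $\HH^0(\cA(T,q))=\bC$.
\item $h-1\leq\dim\HH^3(\cA(T,q))\leq h$.
\item $\cA(T,q)$ contains no exceptional object.
\end{enumerate}
\end{corollary}

\begin{proof}
The functor $M=M_{T,q}$ squares to zero because $\cO_q\otimes T=0$. Its kernel is the finite length sheaf $\cM=T\boxtimes\cO_q$ on $Z\times Z$. The support of $\cM$ misses the diagonal, so $\Hom^\bullet(M,\id)$ and $\Hom^\bullet(\id,M)$ vanish. Proposition~\ref{prop-HH} thus gives a long exact sequence
\[
\cdots\to\Ext^{i-1}(\cM,\cM)\to\HH^i(\cA(T,q))\to\HH^i(Z)\to\Ext^i(\cM,\cM)\to\cdots .
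\]
The groups $\HH^i(Z)$ have dimensions $1,2,1$ for $i=0,1,2$ and vanish otherwise.

It follows that $\HH^i(\cA(T,q))$ vanishes for $i<0$ and embeds in $\bC$ for $i=0$. It is nonzero for $i=0$ since the category is nonzero. This proves (1).

The group $\HH^3(\cA(T,q))$ is the cokernel of $\HH^2(Z)\to\Ext^2(\cM,\cM)$. By Serre duality on $Z\times Z$, the target has dimension $\dim\Ext^0(\cM,\cM)=h$. This proves (2).

Finally, let $(a,\varphi)$ be an object, let $r$ be the rank of $a$, and let $l$ be the length of $T$. The class of $M(a)$ is $rl\,[\cO_q]$, and $\chi(a,a)=0$. So \eqref{eq-hom} gives
\[
\chi\big((a,\varphi),(a,\varphi)\big)=\chi(a,a)-\chi(a,M(a))=-r^2l\leq0,
\]
which proves (3).
\end{proof}

\section{Fano sevenfolds}\label{section-sevenfolds}

In this section we realize some of the categories $\cA(T,q)$ as Kuznetsov components. After recalling the Cayley trick, we construct the varieties in \S\ref{subsection-construction} and compute the gluing objects in \S\ref{subsection-gluing}.

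\subsection{The Cayley trick}
Let $\cV$ be a vector bundle of rank $r\geq2$ on $\bP^N$. Let $s$ be a section whose zero scheme $Z$ is smooth of codimension $r$. Write $\xi$ for the tautological class on $\bP(\cV)$. Then $s$ defines a smooth divisor $W\in|\xi|$, the \emph{Cayley hypersurface} of $s$. Let $\pi\colon W\to\bP^N$ be the projection. Let $j\colon\bP(\cV|_Z)\to W$ be the inclusion of $\pi^{-1}(Z)$, and let $\rho\colon\bP(\cV|_Z)\to Z$ be the projection.

\begin{theorem}[{\cite[Proposition 2.10]{O-LG}}]\label{theorem-cayley}
The functors $j_*\rho^*$ and $\pi^*$ are fully faithful, and
\[
\Db(W)=\big\langle j_*\rho^*\Db(Z),\ \pi^*\Db(\bP^N)\otimes\cO(\xi),\ \dots,\ \pi^*\Db(\bP^N)\otimes\cO((r-1)\xi)\big\rangle .
\]
\end{theorem}

In particular, if $Z\cong\bP^1$ then $W$ has a full exceptional collection containing $\cO_W(\xi)$.

\subsection{Construction}\label{subsection-construction}
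Let $Z$ be an elliptic curve, and let $D_1\neq D_2$ be linearly equivalent effective divisors of degree $4$ on it. They need not be reduced. Their linear system embeds $Z$ in $\bP^3$ as the base locus of a pencil of quadrics, and $D_i$ is cut out by a linear form $\ell_i$.

Restricted to the plane $\{\ell_i=0\}$, the pencil has base scheme $D_i$. Since $D_i$ lies on a smooth curve, its tangent spaces have dimension at most $1$. So at each base point some member of the restricted pencil is smooth, and by Bertini's theorem the general member is a smooth conic. We may therefore choose generators $f_1,f_2$ of the pencil such that
\begin{equation}\label{eq-conics}
C_1=\{\ell_1=f_2=0\}\quad\text{and}\quad C_2=\{\ell_2=f_1=0\}\quad\text{are smooth conics.}
\end{equation}

Regard $\bP^3$ as the subspace $\{y_1=y_2=0\}$ of $\bP^5$, and let $H$ be the hyperplane class. Then $Z$ is the zero scheme of the section $(f_1,f_2,y_1,y_2)$ of $\cV=\cO(2)^{\oplus2}\oplus\cO(1)^{\oplus2}$. Its Cayley hypersurface is the smooth sevenfold
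\[
W=\{u_1f_1+u_2f_2+v_1y_1+v_2y_2=0\}\subset\bP(\cV),
\]
where the fiber coordinates $u_i$ and $v_i$ are sections of $\cO(\xi-2H)$ and $\cO(\xi-H)$ respectively. The class $\xi$ is very ample and $\xi-H$ is base point free. Since $\det\cV=\cO(6)$, we have $K_{\bP(\cV)}=-4\xi$ and $K_W=-3\xi$.

Consider the subschemes
\[
Y_i=\{u_i=\ell_i=0\}\subset W,\qquad Y_{12}=Y_1\cap Y_2 .
\]
Each is again a Cayley hypersurface:
\begin{itemize}
\item $Y_1$ is that of the section $(f_2,y_1,y_2)$ on $\{\ell_1=0\}\cong\bP^4$, whose zero scheme is $C_1$. The same holds for $Y_2$ with the indices exchanged.
\item $Y_{12}$ is that of the section $(y_1,y_2)$ on $\{\ell_1=\ell_2=0\}\cong\bP^3$, whose zero scheme is a line.
\end{itemize}
Thus $Y_1$ and $Y_2$ are smooth of dimension $5$, and they meet transversally along the smooth threefold $Y_{12}$. By Theorem~\ref{theorem-cayley}, all three have full exceptional collections containing $\cO(\xi)$.

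Blow up $Y_1$ in $W$, and then blow up the preimage $Y_2'\cong\mathrm{Bl}_{Y_{12}}Y_2$ of $Y_2$. Denote the result by
\[
\beta\colon X\to W .
\]
By transversality $X=\mathrm{Bl}_{Y_1}W\times_W\mathrm{Bl}_{Y_2}W$. Let $\Sigma_i=\beta^{-1}(Y_i)$ be the exceptional divisors.

\begin{lemma}\label{lemma-fano}
The smooth sevenfold $X$ is Fano.
\end{lemma}

\begin{proof}
The equations $u_i$ and $\ell_i$ present $I_{Y_i}(\xi)$ as a quotient of the globally generated bundle $\cO(2H)\oplus\cO(\xi-H)$. So $\xi-\Sigma_i$ is base point free on $X$, and
\[
-K_X=\xi+(\xi-\Sigma_1)+(\xi-\Sigma_2)
\]
is a sum of three base point free classes. Suppose a curve has degree $0$ on all three. Then it is contracted by $\beta$, and it has degree $0$ on the $\beta$-ample class $-\Sigma_1-\Sigma_2$, which is impossible. Hence $-K_X$ is base point free and positive on every curve, so it is ample.
\end{proof}

\subsection{The gluing objects}\label{subsection-gluing}
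Let $\cA\subset\Db(X)$ be the image of $\Db(Z)$ under the fully faithful functor $\beta^*j_*\rho^*$. We identify $\cA$ with $\Db(Z)$, so the right adjoint of its inclusion is $\gamma=\rho_*j^!\beta_*$. Set
\[
e_i=\cO_{\Sigma_i}(\xi)[3],\qquad i=1,2 .
\]

\begin{lemma}\label{lemma-gluing}
The objects $e_1,e_2$ have the following properties.
\begin{enumerate}
\item They extend to an exceptional collection with $\Db(X)=\langle\cA,e_1,e_2,e_3,\dots,e_m\rangle$.
\item They are mutually orthogonal.
\item $\gamma(e_i)\cong\cO_{D_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two applications of the blowup formula \cite{O-blowup} give
\[
\Db(X)=\langle\beta^*\Db(W),\Db(Y_1),\Db(Y_2')\rangle ,
\]
where the last two categories are embedded by pulling back to $\Sigma_1$ and $\Sigma_2$ and pushing forward. Likewise $\Db(Y_2')=\langle\Db(Y_2),\Db(Y_{12})\rangle$. Apply Theorem~\ref{theorem-cayley} to $W$, $Y_1$, $Y_2$, and $Y_{12}$. We obtain a full exceptional collection in ${}^\perp\cA$ which contains $\cO_{\Sigma_1}(\xi)$ and, later, $\cO_{\Sigma_2}(\xi)$. Right mutations of the other objects bring these two to the front.

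(2) The divisors $\Sigma_1$ and $\Sigma_2$ meet transversally, so
\[
\Hom^\bullet(e_1,e_2)=\RG\big(\Sigma_1\cap\Sigma_2,\cO(\Sigma_1)\big)[-1].
\]
The intersection is a $\bP^1\times\bP^1$-bundle over $Y_{12}$, and $\cO(\Sigma_1)$ has bidegree $(-1,0)$ on its fibers. So this complex vanishes. The other direction is symmetric.

(3) We have $\beta_*e_i=\cO_{Y_i}(\xi)[3]$. The subvariety $\bP(\cV|_Z)\subset W$ has codimension $3$ and canonical class $-4\xi+6H$. As $K_W=-3\xi$, this gives $j^!(-)=j^*(-)\otimes\cO(6H-\xi)[-3]$, and hence
\[
\gamma(e_i)=\rho_*(j^*\cO_{Y_i})\otimes\cO_Z(6H).
\]
The Koszul resolution of $\cO_{Y_i}$ shows that
\[
j^*\cO_{Y_i}\cong\cone\big(\cO(2H-\xi)\xrightarrow{\,u_i\,}\cO\big)\otimes\rho^*\cO_{D_i}.
\]
Since $\rho_*\cO(-\xi)=0$ and $\rho_*\cO=\cO_Z$, we get $\gamma(e_i)\cong\cO_{D_i}(6H)\cong\cO_{D_i}$.
\end{proof}

Now assume that
\[
D_i=q+\Delta_i\qquad(i=1,2)
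\]
for a point $q$ lying on neither $\Delta_1$ nor $\Delta_2$. Then $\gamma(e_i)=\cO_q\oplus\cO_{\Delta_i}$, and we set $e_i'=\cone(\cO_q\to e_i)$, where $\cO_q$ is viewed as an object of $\cA$.

\begin{proposition}\label{prop-Ku}
The objects $e_1',e_2',e_3,\dots,e_m$ form an exceptional collection on $X$. Its Kuznetsov component is equivalent to $\cA(\cO_{\Delta_1}\oplus\cO_{\Delta_2},\,q)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop-surgery} to $\cC=\langle\cA,e_1,e_2\rangle=\langle e_3,\dots,e_m\rangle^\perp$, with $F_i=\cO_q$ and $K_i=\cO_{\Delta_i}$. The hypothesis holds because the supports are disjoint. We obtain an exceptional collection with Kuznetsov component $\cA[M]$.

The finite scheme $\Delta_i$ is Gorenstein, so duality gives a functorial isomorphism
\[
\Hom^\bullet(a,\cO_{\Delta_i})^\vee\cong\RG(Z,a\otimes\cO_{\Delta_i}).
\]
Thus $M\cong M_{T,q}$ for $T=\cO_{\Delta_1}\oplus\cO_{\Delta_2}$.
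\end{proof}

\section{Failure of specialization}\label{section-proof-1}

In this section we prove Theorem~\ref{theorem-1}. The idea is to divide six moving points on an elliptic curve into two linearly equivalent triples in two different ways.

\subsection{Two families of divisors}
Fix an elliptic curve $Z$ with origin $o$, and a point $\tau$ of order $2$. Choose $a,c,q\in Z$ such that the six points $o,\ \tau,\ a,\ c,\ a-c+\tau,\ q$ are distinct. For $b\in Z$ put
\[
z_1=o,\quad z_2=b,\quad z_3=a,\quad z_4=b+\tau,\quad z_5=c,\quad z_6=a-c+\tau .
\]
Let $B\subset Z$ be an affine open neighborhood of $o$ such that $z_1,\dots,z_6,q$ are distinct for all $b\in B\setminus\{o\}$. For $b=o$ the only coincidence is $z_1=z_2$. Define divisors on $Z$, depending on $b$, by
\begin{align*}
\Delta^1_1&=[z_1]+[z_2]+[z_3], & \Delta^1_2&=[z_4]+[z_5]+[z_6],\\
\Delta^2_1&=[z_1]+[z_3]+[z_4], & \Delta^2_2&=[z_2]+[z_5]+[z_6].
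\end{align*}
In the group law, both divisors in the first row have sum $a+b$, and both in the second have sum $a+b+\tau$. So for $k=1,2$ the divisors
\[
D^k_1=[q]+\Delta^k_1,\qquad D^k_2=[q]+\Delta^k_2
\]
are linearly equivalent. They are distinct for every $b\in B$, since only the first contains $z_3$.

\subsection{Proof of Theorem~\ref{theorem-1}}
Fix $k\in\{1,2\}$. We carry out the construction of \S\ref{section-sevenfolds} over $B$, shrinking $B$ around $o$ when necessary.

The divisors $D_1^k$ and $D_2^k$ form relative divisors on $Z\times B$. After shrinking, they are linearly equivalent and define an embedding $Z\times B\subset\bP^3\times B$, in which they are cut out by linear forms $\ell_1,\ell_2$. Choose quadrics $f_1,f_2$ satisfying \eqref{eq-conics} at $o$, and extend them to relative quadrics containing $Z\times B$. After shrinking, they generate the pencil and satisfy \eqref{eq-conics} on every fiber. We obtain a smooth projective family $\cX^k\to B$, whose fibers are Fano sevenfolds by Lemma~\ref{lemma-fano}.

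Both families of conics have the section $q$. So after shrinking, they and the family of lines $\{\ell_1=\ell_2=0\}\subset\bP^3\times B$ are isomorphic to $\bP^1\times B$. The objects in Lemma~\ref{lemma-gluing}(1) are built from line bundles on these curves and on projective spaces, using pullbacks, pushforwards, twists by $\xi$, and mutations. Hence they are the fibers of objects $e_1,\dots,e_m$ on $\cX^k$.

Over $B$, the computation in Lemma~\ref{lemma-gluing}(3) shows that $\gamma(e_i)$ is a line bundle on the relative divisor $D_i^k$. This divisor is the disjoint union of $\{q\}\times B$ and $\Delta_i^k$. Let $e_i'$ be the cone of the map to $e_i$ from the summand supported on $\{q\}\times B$. By Proposition~\ref{prop-Ku} and \S\ref{section-families}, the objects $e_1',e_2',e_3,\dots,e_m$ form a relative exceptional collection. Its Kuznetsov component $\cK^k$ is smooth and proper over $B$, with fibers
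\[
\cK^k_b\simeq\cA(T^k_b,q),\qquad T^k_b=\cO_{\Delta^k_1}\oplus\cO_{\Delta^k_2}.
\]
Part (1) of the theorem now follows from Corollary~\ref{cor-elliptic} and Lemma~\ref{lemma-connected}.

For $b\neq o$ the six points are distinct, so
\[
T^1_b\cong\cO_{z_1}\oplus\dots\oplus\cO_{z_6}\cong T^2_b .
\]
This proves (2).

For $b=o$, let $T'=\cO_{z_3}\oplus\dots\oplus\cO_{z_6}$. The colliding points $z_1,z_2$ lie in the same divisor when $k=1$ and in different divisors when $k=2$. Hence
\[
T^1_o\cong\cO_{2[o]}\oplus T',\qquad T^2_o\cong\cO_o^{\oplus2}\oplus T' .
\]
The endomorphism algebras of these sheaves have dimensions $2+4=6$ and $4+4=8$. By Corollary~\ref{cor-elliptic}(2),
\[
\dim\HH^3(\cK^1_o)\leq6\qquad\text{and}\qquad\dim\HH^3(\cK^2_o)\geq7 .
\]
This proves (3). \qed

\section{Limits of constant families}\label{section-proof-2}

In this section we prove Theorem~\ref{theorem-2}. We first construct limits of any category with a semiorthogonal pair of objects, and then find such a pair in $\Ku(V)$.

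\subsection{Surgery in one fiber}

\begin{proposition}\label{prop-limits}
Let $\cA$ be a smooth proper category with nonzero objects $F,K$ such that $\Hom^\bullet(F,K)=0$. There are smooth proper $\bA^1$-linear categories $\cK^{(n)}$, $n\geq1$, such that $\cK^{(n)}_t\simeq\cA$ for $t\neq0$ and $\dim\HH^0(\cK^{(n)}_0)\to\infty$.
\end{proposition}

\begin{proof}
Let $B=\bA^1$ and $\cA_B=\cA\otimes\Db(B)$, and consider the object
\[
G=(F\boxtimes\cO_B)\oplus(K^{\oplus n}\boxtimes\cO_0)\in\cA_B .
\]
Let $\cC=\langle\cA_B,\,e\otimes\Db(B)\rangle$ be the $B$-linear category obtained by gluing an exceptional object $e$ to $\cA_B$ along $G$. Concretely, suppose $\cA$ is the category of perfect modules over a DG algebra $A$. Then $\cC$ is the category of perfect modules over the triangular DG $\bC[t]$-algebra with diagonal entries $A[t]$ and $\bC[t]$ and off-diagonal entry $G$. It is proper over $B$. It is smooth over $B$ because the diagonal entries are smooth and $G$ is perfect \cite[Theorem 3.24]{LS}. Its fiber $\cC_t$ is the gluing of $\cA$ and an exceptional object along $G_t=F\oplus K_t$, where
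\[
K_t=0\ \text{ for }t\neq0,\qquad K_0=K^{\oplus n}\oplus K^{\oplus n}[1].
\]

By Proposition~\ref{prop-surgery}, the object $e'=\cone(F\boxtimes\cO_B\to e)$ is exceptional in every fiber. Let $\cK^{(n)}$ be its right orthogonal. It is smooth and proper over $B$ by \S\ref{section-families}. The same proposition gives $\cK^{(n)}_t\simeq\cA[0]\simeq\cA$ for $t\neq0$, and
\[
\cK^{(n)}_0\simeq\cA[M_n],\qquad M_n=N^{\oplus n}\oplus N^{\oplus n}[-1],\qquad N=\Hom^\bullet(-,K)^\vee\otimes F .
\]

Proposition~\ref{prop-HH} yields an exact sequence
\[
\HH^{-1}(\cA)\oplus\Ext^{-1}(M_n,\id)\to\Ext^{-1}(\id,M_n)\oplus\Ext^{-1}(M_n,M_n)\to\HH^0(\cK^{(n)}_0).
\]
Since $\Fun(\cA,\cA)$ is proper, the dimension of the first term is finite and grows at most linearly in $n$. On the other hand, $N\neq0$ because $N(K)\neq0$. The identity of $N$ therefore contributes a subspace of dimension $n^2$ to $\Ext^{-1}(M_n,M_n)$. Hence $\dim\HH^0(\cK^{(n)}_0)\to\infty$.
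\end{proof}

\subsection{Semiorthogonal pairs in Kuznetsov components}
We use two classical results.
\begin{itemize}
\item A slope semistable bundle on a smooth projective variety restricts to a semistable bundle on a general complete intersection curve of sufficiently high degree \cite{MR}.
\item For every semistable bundle $E$ on a smooth projective curve there is a nonzero bundle $P$ with $\RG(E\otimes P)=0$ \cite{Faltings}.
\end{itemize}

\begin{lemma}\label{lemma-pair}
Let $V$ be a smooth polarized threefold. Let $E_1,E_2$ be an exceptional pair of slope semistable vector bundles with different slopes. Then $\langle E_1,E_2\rangle^\perp$ contains nonzero objects $F,K$ with $\Hom^\bullet(F,K)=0$.
\end{lemma}

\begin{proof}
Choose two disjoint smooth curves $\Gamma_1,\Gamma_2\subset V$ such that $E_i|_{\Gamma_i}$ is semistable. Choose nonzero vector bundles $P_i$ on $\Gamma_i$ with
\[
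\RG(\Gamma_1,P_1\otimes E_1^\vee\otimes\omega_V)=0,\qquad\RG(\Gamma_2,P_2\otimes E_2^\vee)=0,
\]
and regard them as sheaves on $V$. By Serre duality and disjointness,
\begin{equation}\label{eq-vanishing}
\Hom^\bullet(P_1,E_1)=\Hom^\bullet(E_2,P_2)=\Hom^\bullet(P_1,P_2)=0 .
\end{equation}

Let $F$ and $K$ be the images of $P_1$ and $P_2$ under the left adjoint of the inclusion $\langle E_1,E_2\rangle^\perp\subset\Db(V)$. The second vanishing in \eqref{eq-vanishing} gives
\[
K=\cone\big(\Hom^\bullet(E_1,P_2)\otimes E_1\to P_2\big).
\]
The other two then give $\Hom^\bullet(F,K)=\Hom^\bullet(P_1,K)=0$.

If $F$ or $K$ were zero, the corresponding $P_i$ would lie in $\langle E_1,E_2\rangle$. Its class would be a combination of $[E_1]$ and $[E_2]$ with vanishing rank and first Chern class. As the slopes differ, this class would be zero, contradicting $\mathrm{ch}_2(P_i)\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem-2}}
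The category $\Ku(V)$ is the orthogonal to $\cO,\cO(1)$ or to $\mathcal U,\cO$. The Mukai bundle $\mathcal U$ is slope stable with $c_1(\mathcal U)=K_V$; see \cite{K-Fano} and \cite[\S6]{BLMS}. So Lemma~\ref{lemma-pair} applies in both cases, and Proposition~\ref{prop-limits} gives the required families. \qed

\end{document}
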